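\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[On the $h$-principle and the Oka property]{On the $h$-principle and the Oka property for complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected finite-dimensional complex space satisfies Gromov's $h$-principle if and only if it receives a holomorphic homotopy equivalence from an Oka manifold. The space need not be compact, smooth or algebraic. This answers a question of Campana and Winkelmann, and implies their theorem that projective manifolds with the $h$-principle are special. We extend that theorem to quasi-K\"ahler manifolds under a cohomological condition which is automatic in the compact case. We also give a counterexample to the quasi-projective extension about which they asked.
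\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A complex space $X$ {\em satisfies the $h$-principle} if each homotopy class of continuous maps from a Stein manifold to $X$ contains a holomorphic map.
\end{definition}

Complex spaces and manifolds are here reduced, connected, finite-dimensional and second countable.

The standard examples are the Oka manifolds, which include complex homogeneous manifolds and Gromov's elliptic manifolds (\cite{G}, \cite{F}). There are also examples of a formal nature. If $Z$ is Oka and a holomorphic map $G:Z\to X$ is a homotopy equivalence, then $X$ satisfies the $h$-principle: a map from a Stein manifold to $X$ lifts to $Z$ up to homotopy, and can be made holomorphic there. This accounts, for instance, for the unit disc and for its product with $\P^1$, neither of which is Oka.

In the opposite direction, Campana and Winkelmann \cite{CW} proved that a projective manifold with the $h$-principle is special in the sense of \cite{C04}, and has no non-constant holomorphic map to a Brody hyperbolic K\"ahler manifold. For an arbitrary manifold $X$ with the $h$-principle they showed that holomorphic maps to Brody hyperbolic spaces are trivial on homotopy groups. They asked whether such an $X$ is related by a holomorphic homotopy equivalence to a $\C$-connected space, that is, one in which any two points are joined by a chain of entire curves \cite[Question 1.4]{CW}.

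We show that the formal examples above are the only ones.

\begin{maintheorem}
For a complex space $X$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item $X$ satisfies the $h$-principle.
\item There exist an Oka manifold $Z$ and a holomorphic map $G:Z\to X$ which is a homotopy equivalence.
\end{enumerate}
In (2) one can take $\dim Z\le 5n+4$.
\end{maintheorem}

Any two points of an Oka manifold lie on one entire curve, so the question just quoted has a positive answer. The theorem also has the following consequences.

\begin{theorem}\label{cons}
Let $X$ be a complex space satisfying the $h$-principle.
\begin{enumerate}
\item Every holomorphic map from $X$ to a Brody hyperbolic complex space is homotopic to a constant map. It is constant if $X$ is compact.
\item If $X$ is compact, it is the image of a holomorphic map from some $\C^N$. If moreover $X$ is smooth, it is Oka.
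\item If $X$ is a quasi-projective variety, $\id_X$ is homotopic to a map into an irreducible closed subvariety which has a Zariski dense entire curve. Every representation $\pi_1(X)\to GL_m(\C)$ has virtually nilpotent image.
\end{enumerate}
\end{theorem}

Part (1) removes the projectivity and K\"ahler hypotheses from the second half of the theorem of \cite{CW}. Part (2) answers Questions 1.5 and 9.1 of \cite{CW}; the latter is recorded as open in \cite[\S1.3]{WZ}.

For open manifolds, specialness can follow from the $h$-principle only under some topological hypothesis, because there are contractible affine surfaces of log general type. The hypothesis proposed in \cite[Question 6.3(2)]{CW} is that $X$ be homotopy equivalent to none of its proper subvarieties. We give hypotheses which suffice, and show that this one does not.

\begin{theorem}\label{spec}
Let $X=\overline X\setminus D$, where $\overline X$ is a compact K\"ahler manifold of dimension $n$ and $D$ is a (possibly empty) simple normal crossing divisor. Assume one of the following:
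\begin{enumerate}
\item $H^q(\overline X,K_{\overline X}+D)\neq0$ for some $q\ge0$;
\item $X$ is Stein and $H^n(X,\C)\ne0$;
\item $H^{2n-1}(X,\C)\neq0$.
\end{enumerate}
If $X$ satisfies the $h$-principle, then $X$ is dominable by $\C^n$ and special.
\end{theorem}

When $D$ is empty, (1) holds with $q=n$. Thus compact K\"ahler manifolds with the $h$-principle are special, as predicted by \cite[Conjecture 1.7]{CW}.

\begin{theorem}\label{cex}
There is a quasi-projective manifold of dimension $5$ which satisfies the $h$-principle, does not have the homotopy type of any of its proper closed algebraic subsets, and is not special.
\end{theorem}

As in \cite{CW}, we test the $h$-principle on Stein manifolds containing many entire curves. There these were affine bundles over projective manifolds. Here they form a tower of Stein domains, each carrying entire maps tangent to the preceding one (\S\ref{cusp}). The rank of a holomorphic map to $X$ cannot increase at every step of the tower. At a step where it does not, the map is near a general point the restriction of an entire map, in a suitable chart. We then glue the domains of these entire maps to the source without changing its homotopy type (\S\ref{compl}).

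\begin{remark}\label{credit}
{\rm
\begin{enumerate}
\item The manifold $Z$ which we construct is covered, outside a proper analytic subset, by open sets biholomorphic to $\C^{\dim Z}$. To conclude that it is Oka we use the recent preprint of An, Du, Guo, Wang and Xie \cite{ADGWX}, recalled in Theorem \ref{adgwx}. Theorems \ref{cons}(1), \ref{spec} and \ref{cex} do not depend on that preprint.
\item Guo, Kusakabe and Wang \cite{GKW} realise every countable finite-dimensional homotopy type by an Oka manifold. One of their methods is to glue copies of $\C^N$ and apply \cite{ADGWX}. This is the closest precedent for \S\ref{compl}. Our problem is to obtain, in addition, a holomorphic homotopy equivalence to a given space.
\item Special projective manifolds need not satisfy the $h$-principle, by Wu and Zhou \cite{WZ}.
\end{enumerate}
}
\end{remark}

\section{The Oka property and specialness}

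\subsection{Oka manifolds and dominability}

A complex manifold $Z$ is {\em Oka} if holomorphic maps to $Z$ defined near a compact convex subset of $\C^m$ can be approximated on that set by entire maps, for every $m$. By theorems of Forstneri\v c, an Oka manifold satisfies the $h$-principle \cite[Theorem 5.4.4]{F}, and is the image of a holomorphic map from $\C^{\dim Z}$ \cite{F2}.

An $n$-dimensional manifold $Z$ is {\em dominable at $z$} if some holomorphic map $\C^n\to Z$ sends $0$ to $z$ and has rank $n$ at $0$. It is {\em dominable} if this holds at some point.

\begin{theorem}[{\cite[Theorem 1.9, Proposition 2.2, Corollary 4.4]{ADGWX}}]\label{adgwx}
A complex manifold is Oka in each of the following two cases:
\begin{enumerate}
\item it is dominable at every point outside a proper closed analytic subset;
\item it is the image of a holomorphic map from some $\C^N$.
\end{enumerate}
\end{theorem}

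The rank at a point of a holomorphic map from a manifold to a complex space $X$ is computed in a local embedding of $X$. The {\em generic rank} is its maximal value, and is attained off a proper closed analytic subset. By the constant rank theorem, a point where it is attained has a neighbourhood whose image is a locally closed complex submanifold of that dimension. In particular the generic rank is at most $\dim X$.

\subsection{Specialness}

Let $X=\overline X\setminus D$ be {\em quasi-K\"ahler}, meaning that $\overline X$ is a compact K\"ahler manifold and $D$ is a simple normal crossing divisor. A {\em Bogomolov sheaf} is a saturated subsheaf $L\subset\Omega^p_{\overline X}(\log D)$ of rank one with $\kappa(L)=p>0$. By Bogomolov's argument, recalled in the next proof, $\kappa(L)\le p$ always holds. The manifold $X$ is {\em special} if it has no Bogomolov sheaf (\cite{C04}, \cite{C11}).

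For compact $X$ the next statement is \cite[Corollary 8.11]{C04}. We include a proof of the logarithmic case, which uses only standard arguments.

\begin{lemma}\label{ko}
A dominable quasi-K\"ahler manifold is special.
\end{lemma}

\begin{proof}
Suppose that $L\subset\Omega^p_{\overline X}(\log D)$ is a Bogomolov sheaf. Choose sections $s_0,\dots,s_p$ of some $L^{\otimes m}$ such that the functions $y_j=s_j/s_0$, $1\le j\le p$, are algebraically independent. On a generically finite K\"ahler cover of $\overline X$ we can write $s_j=\sigma_j^{\otimes m}$ with logarithmic $p$-forms $\sigma_j$. These are closed by \cite{D}, whose Hodge theory applies to K\"ahler compactifications. Hence $dy_j\wedge\sigma_0=0$ for all $j$, so that
\[
s_0=a\,(dy_1\wedge\dots\wedge dy_p)^{\otimes m}
\]
for a meromorphic function $a$ on $\overline X$. As $\sigma_0$ is closed, we have $da\wedge dy_1\wedge\dots\wedge dy_p=0$. Thus $a$ is algebraic over $\C(y_1,\dots,y_p)$.

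Let $Y$ be a projective manifold with function field $\C(y_1,\dots,y_p,a)$, and let $\varphi:\overline X\dashrightarrow Y$ be the natural map. Then $s_j=\varphi^*\eta_j$ for rational $m$-canonical forms $\eta_j$ on $Y$. We choose $Y$ so that their poles lie on a simple normal crossing divisor $\Delta$.

These poles have order at most $m$. Indeed, modify $\overline X$ so that $\varphi$ is holomorphic; the $s_j$ remain logarithmic. Each component of $\Delta$ is the image of a prime divisor, at whose general point $\varphi$ has the form $(x_1^e,x_2,\dots,x_p)$. A pole of $\eta_j$ of order $m+k$, with $k>0$, would give a pole of $s_j$ of order $m+ek$.

Restricting a dominating map to a general affine $p$-plane, we obtain $F:\C^p\to X$ such that $g=\varphi\circ F$ is meromorphic of generic rank $p$. Write
\[
g^*\eta_j=F^*s_j=f_j\,(dz_1\wedge\dots\wedge dz_p)^{\otimes m}.
\]
The $f_j$ are non-zero entire functions. Locally on $Y$, the bundle $K_Y+\Delta$ has a generator $d\log u_1\wedge\dots\wedge d\log u_p$ with $u_i$ rational. By compactness there are finitely many rational functions $u_{\alpha i}$ with
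\begin{equation}\label{logder}
|f_j|\le C\sum_\alpha\left|\det\left(\frac{\partial_k(u_{\alpha i}\circ g)}{u_{\alpha i}\circ g}\right)_{i,k}\right|^m .
\end{equation}
We now use Nevanlinna characteristic functions (see \cite[Chapters 2 and 3]{NW}). By the lemma on the logarithmic derivative \cite{V}, we have $T(r,f_j)=O(\log^+T_g(r)+\log r)$ outside a set of finite measure. Since $y_j\circ g=f_j/f_0$ and $\C(Y)$ is algebraic over $\C(y_1,\dots,y_p)$, we also have $T_g(r)=O(1+\sum_jT(r,f_j))$. Hence $T_g(r)=O(\log r)$, and $g$ is rational. The right side of \eqref{logder} then tends to zero at infinity on a general line through the origin. Thus $f_j=0$, a contradiction.
\end{proof}

\section{A trick with cusps}\label{cusp}

We start from a Stein model of $X$. Its existence is classical.

\begin{lemma}\label{model}
A complex space $X$ of dimension $n$ is homotopy equivalent to a Stein domain in $\C^{4n+1}$.
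\end{lemma}

\begin{proof}
Put $N=4n+1$. By \cite{Gi}, $X$ is homeomorphic to a countable locally finite simplicial complex of dimension $2n$. Embed it as a closed polyhedron in $\R^N$, and let $O$ be an open regular neighbourhood. The domain
\[
\{x+iy\in\C^N:\ |y|<\dist(x,\R^N\setminus O)\}
\]
deformation retracts onto $O$. It is the intersection of the pseudoconvex open sets $\{\operatorname{Re}\sum_k(z_k-a_k)^2>0\}$, for $a\in\R^N\setminus O$. Being open, it is pseudoconvex, and hence Stein.
\end{proof}

The next proposition takes the place of Jouanolou's trick in \cite{CW}.

\begin{proposition}\label{thick}
Let $S\subset\C^N$ be a Stein domain, and let $\iota:\C^N\to\C^{3N}$ be the map $\iota(x)=(x,0,0)$. There is a Stein domain $S'\subset\C^{3N}$ containing $\iota(S)$ such that:
\begin{enumerate}
\item there is a continuous map $\rho:S'\to S$ with $\rho\circ\iota=\id_S$;
\item for each $x\in S$ there is a holomorphic map $\Phi_x:\C^N\to S'$ with $\Phi_x(0)=\iota(x)$ and $d(\Phi_x)_0=\iota$.
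\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in\C^N$ write $v^k=(v_1^k,\dots,v_N^k)$. Consider
\[
\Phi:\C^N\times\C^N\to\C^{3N},\qquad \Phi(x,v)=(x+v,\,v^2,\,v^3).
\]
Its image $\widehat T$ is the product of $\C^N$ with $N$ cuspidal cubics. The map $\Phi$ is the normalisation of $\widehat T$, and is a homeomorphism onto this closed set. By Tietze's theorem, the map $\Phi(x,v)\mapsto x$ extends from $\widehat T$ to a continuous map $\rho:\C^{3N}\to\C^N$.

The set $T=\Phi(S\times\C^N)=\widehat T\cap\rho^{-1}(S)$ is closed and analytic in the open set $\rho^{-1}(S)$. Its normalisation $S\times\C^N$ is Stein, so $T$ is Stein by Narasimhan's theorem \cite{N}. By Siu's theorem \cite{S}, $T$ has a Stein open neighbourhood in $\rho^{-1}(S)$. Let $S'$ be its connected component containing $T$. Since $\iota(x)=\Phi(x,0)$, the maps $\rho|_{S'}$ and $\Phi_x=\Phi(x,\cdot)$ have the stated properties.
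\end{proof}

\section{Enlarging the source of a map to an Oka manifold}\label{compl}

\subsection{Fatou--Bieberbach domains}

\begin{lemma}\label{fb}
Let $D\subset\C^q$ be a non-empty open set, $q\ge1$, and put
\[
W=\{(\zeta,w)\in\C^q\times\C:\ \zeta\in D\ \text{ or }\ |w|>1\}.
\]
Then $W$ is a union of open sets biholomorphic to $\C^{q+1}$.
\end{lemma}

\begin{proof}
We use the maximum norm on $\C^q$, and the usual escape estimate for maps of H\'enon type. The polynomial map
\[
(\zeta,w)\mapsto(\zeta',w')=
\left(\zeta_1^2+\tfrac12\zeta_2,\ \dots,\ \zeta_{q-1}^2+\tfrac12\zeta_q,\ \zeta_q^2+\tfrac12w,\ \tfrac12\zeta_1\right)
\]
is an automorphism, since one can solve successively for $\zeta_1,\dots,\zeta_q,w$. The origin is an attracting fixed point, so its basin $\Omega$ is biholomorphic to $\C^{q+1}$ \cite[Appendix]{RR}. If $\|\zeta\|\ge\max(2,|w|)$, then
\[
\|\zeta'\|\ge\|\zeta\|^2-\tfrac12\|\zeta\|\ge\tfrac32\|\zeta\|\ge\max(2,|w'|),
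\]
and the orbit is unbounded. Hence $\|\zeta\|<\max(2,|w|)$ on $\Omega$.

Let $(\zeta_0,w_0)\in W$. There is a polynomial map $\gamma:\C\to\C^q$ which sends $w_0$ to $\zeta_0$ and the closed unit disc into $D$. If $\zeta_0\in D$, take $\gamma$ constant. Otherwise $|w_0|>1$, and we take $\gamma(w)=a+(w/w_0)^k(\zeta_0-a)$ with $a\in D$ and $k$ large. For $\varepsilon>0$, the automorphism
\[
(\zeta,w)\mapsto(\gamma(w+w_0)+\varepsilon\zeta,\ w+w_0)
\]
sends the origin to $(\zeta_0,w_0)$. If $\varepsilon$ is small it sends $\Omega$ into $W$, because $\zeta$ is bounded on $\Omega\cap\{|w+w_0|\le1\}$.
\end{proof}

\subsection{The gluing construction}

\begin{definition}
Let $g:M\to X$ be a holomorphic map from a $d$-dimensional manifold to a complex space. We call $g$ {\em entire at $m\in M$} if there are a holomorphic chart $\varphi:U\hookrightarrow\C^d$ around $m$ and a holomorphic map $F:\C^d\to X$ such that $g|_U=F\circ\varphi$.
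\end{definition}

\begin{proposition}\label{glue}
Assume that $d\ge1$, and that $g:M\to X$ is entire at every point outside a proper closed analytic subset $A\subset M$. Then there are a complex manifold $Z$ of dimension $d+2$ and holomorphic maps $j:M\to Z$ and $G:Z\to X$ such that:
\begin{enumerate}
\item $G\circ j=g$, and $j$ is a homotopy equivalence;
\item the complement of some proper closed analytic subset of $Z$ is a union of open sets biholomorphic to $\C^{d+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em A cover of $M\setminus A$.}
Triangulate $M\setminus A$ so finely that the open star of every vertex lies in a chart as in the definition. For each simplex $\tau$, let $U_\tau$ be the open star of its barycentre in the barycentric subdivision, and put $c(\tau)=\dim\tau\in\{0,\dots,2d\}$. The $U_\tau$ form a countable cover of $M\setminus A$ by contractible open sets, and distinct members with the same value of $c$ are disjoint. Each $U_\tau$ lies in the open star of a vertex of $\tau$. So we have charts $\varphi_\tau:U_\tau\hookrightarrow\C^d$ and holomorphic maps $F_\tau:\C^d\to X$ with $g|_{U_\tau}=F_\tau\circ\varphi_\tau$.

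{\em Construction of $Z$.}
In $\C^2$ consider the convex open neighbourhoods of the origin
\[
T_c=\{w:\ |w_2-2cw_1|<1\}\quad(0\le c\le 2d),\qquad T=\bigcap_cT_c .
\]
For $c\ne c'$ we have $T_c\cap T_{c'}\subset\{|w_1|<1\}$. Define an open subset of $M\times\C^2$ by
\[
Z_0=(M\times T)\cup\bigcup_\tau\left(U_\tau\times T_{c(\tau)}\right).
\]
Then $Z_0\cap\{|w_1|>1\}$ is the {\em disjoint} union of the open sets
\[
E_\tau=U_\tau\times\left(T_{c(\tau)}\cap\{|w_1|>1\}\right).
\]
For each $\tau$ take a copy $V_\tau$ of $\C^d\times\{w\in\C^2:|w_1|>1\}$, and embed $E_\tau$ in $V_\tau$ by $\varphi_\tau\times\id$. Let $Z$ be obtained by gluing $Z_0$ and $V=\coprod V_\tau$ along their common open subset $\coprod E_\tau$.

The space $Z$ is second countable, and $w_1$ is a continuous function on it. Two points with the same value of $w_1$ lie both in $Z_0$ if $|w_1|\le1$, and both in $V$ if $|w_1|>1$. These are Hausdorff open subsets, so $Z$ is Hausdorff. It is therefore a complex manifold. Put $j(m)=(m,0)\in Z_0$. The formulas $G(m,w)=g(m)$ on $Z_0$ and $G(z,w)=F_\tau(z)$ on $V_\tau$ agree on $E_\tau$. They define a holomorphic map with $G\circ j=g$.

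{\em Proof of (1).}
The fibres of $Z_0\to M$ are star-shaped about $0$, so $j:M\to Z_0$ is a homotopy equivalence. On $V_\tau$ use the coordinates $w_1$ and $\zeta=(z,w_2-2c(\tau)w_1)$. The inclusion $E_\tau\subset V_\tau$ becomes
\[
D_\tau\times\{|w_1|>1\}\ \subset\ \C^{d+1}\times\{|w_1|>1\},
\]
where $D_\tau$ is the product of $\varphi_\tau(U_\tau)$ with the unit disc. As $D_\tau$ is contractible, $Z_0\cap V\to V$ is a homotopy equivalence. The manifold $Z$ is the homotopy pushout of its open subsets $Z_0$ and $V$ along $Z_0\cap V$. Hence $Z_0\to Z$ is a homotopy equivalence too.

{\em Proof of (2).}
In the same coordinates, the open subset $W_\tau=(U_\tau\times T_{c(\tau)})\cup V_\tau$ of $Z$ is biholomorphic to
\[
\{(\zeta,w_1)\in\C^{d+1}\times\C:\ \zeta\in D_\tau\ \text{ or }\ |w_1|>1\}.
\]
By Lemma \ref{fb} it is a union of open copies of $\C^{d+2}$. The complement of $\bigcup W_\tau$ is closed in $Z$, and equals $A\times T$, which is a proper analytic subset of the open set $M\times T$. It is thus a proper closed analytic subset of $Z$.
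\end{proof}

\section{The $h$-principle implies the existence of an Oka model}

\begin{theorem}\label{precise}
Let $X$ be a complex space of dimension $n$ satisfying the $h$-principle. There are a complex manifold $Z$ of dimension $N\le5n+4$ and a holomorphic homotopy equivalence $G:Z\to X$ such that the complement of a proper closed analytic subset of $Z$ is a union of open sets biholomorphic to $\C^N$.
\end{theorem}

\begin{proof}
{\em Step 1: the rank stabilises.}
By Lemma \ref{model} there are a Stein domain $S_0\subset\C^{4n+1}$ and a continuous homotopy equivalence $u:S_0\to X$. Apply Proposition \ref{thick} $n+1$ times. Regarding the linear maps $\iota$ as inclusions, we get Stein domains $S_i\subset\C^{N_i}$ with
\[
S_0\subset S_1\subset\dots\subset S_{n+1},
\]
and a continuous retraction $\rho:S_{n+1}\to S_0$. By the $h$-principle, $u\circ\rho$ is homotopic to a holomorphic map $h:S_{n+1}\to X$. Let $h_i=h|_{S_i}$, and let $r_i$ be its generic rank. Then $h_0$ is homotopic to $u$, and
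\[
0\le r_0\le r_1\le\dots\le r_{n+1}\le n.
\]
So there is an index $i\le n$ with $r_i=r_{i+1}$. Call this common value $r$.

{\em Step 2: a source of the right homotopy type.}
For $x\in S_0$ put $\delta(x)=\min(1,\dist(x,\C^{N_i}\setminus S_i))$. Fix $x_0\in S_0$, and choose $v_0\in\C^{N_i}$ with $|v_0|<\delta(x_0)$ such that $h_i$ has rank $r$ at $x_0+v_0$. Choose a linear subspace $\Lambda\subset\C^{N_i}$ of dimension at most $r+1$ which contains $v_0$, and on which the differential of $h_i$ at $x_0+v_0$ has rank $r$. Put
\[
M=\{(x,v)\in S_0\times\Lambda:\ |v|<\delta(x)\},
\]
and define $\mu:M\to S_i$ by $\mu(x,v)=x+v$. The holomorphic map $g=h_i\circ\mu$ has generic rank $r$. It is a homotopy equivalence, since $M$ deformation retracts onto $S_0\times\{0\}$, where $g=h_0$. The dimension $d$ of $M$ satisfies $1\le d\le 5n+2$.

{\em Step 3: $g$ is entire at every point $m$ where it has rank $r$.}
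Let $y=\mu(m)\in S_i\subset S_{i+1}$. By the chain rule, both $h_i$ and $h_{i+1}$ have rank at least $r$ at $y$, and hence exactly $r$. As $r$ is the generic rank of $h_{i+1}$, some neighbourhood of $y$ in $S_{i+1}$ is mapped onto a locally closed $r$-dimensional submanifold $Y\subset X$. In particular, near $m$ the map $g$ is a submersion to $Y$.

Let $\Phi_y:\C^{N_i}\to S_{i+1}$ be given by Proposition \ref{thick}(2). The entire map $h_{i+1}\circ\Phi_y$ also sends a neighbourhood of $0$ into $Y$. Its differential at $0$ is $d(h_i)_y$, which has rank $r$. By restriction to a suitable linear subspace we get a holomorphic map $E:\C^r\to X$ which sends a neighbourhood of $0$ biholomorphically onto a neighbourhood of $g(m)$ in $Y$.

Let $E^{-1}$ be the local inverse. Then $E^{-1}\circ g$ is a submersion near $m$, so it forms the first $r$ coordinates of a chart $\varphi$ of $M$. Near $m$ we have $g=F\circ\varphi$, where $F(z_1,\dots,z_d)=E(z_1,\dots,z_r)$ is entire.

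The points where $g$ has rank less than $r$ form a proper closed analytic subset of $M$. Proposition \ref{glue} now gives $Z$ and $G$. Since $j$ and $G\circ j=g$ are homotopy equivalences, so is $G$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If (1) holds, the manifold $Z$ of Theorem \ref{precise} is Oka by Theorem \ref{adgwx}(1). Conversely, assume (2), and let $G':X\to Z$ be a continuous homotopy inverse of $G$. If $S$ is a Stein manifold and $f:S\to X$ is continuous, then $G'\circ f$ is homotopic to a holomorphic map $f':S\to Z$. The holomorphic map $G\circ f'$ is homotopic to $f$.
\end{proof}

\begin{remark}
{\rm
The $h$-principle was applied only to the map $u\circ\rho:S_{n+1}\to X$, which was constructed from the underlying topological space of $X$. Thus this one homotopy class decides the $h$-principle for every complex structure on that topological space.
}
\end{remark}

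\section{$h$-principle, Brody-hyperbolicity and specialness}

In this section $X$ satisfies the $h$-principle, $G:Z\to X$ is given by Theorem \ref{precise}, and $G'$ is a continuous homotopy inverse of $G$.

\subsection{Entire curves}

\begin{lemma}\label{onto}
If $X$ is compact, $G$ is surjective.
\end{lemma}

\begin{proof}
Let $x$ be a smooth point of $X$, lying on an irreducible component of dimension $k$. The fundamental class of this component has non-zero image in $H_{2k}(X,X\setminus\{x\};\Z)$. So $G\circ G'$, which induces the identity on homology, cannot omit $x$. Its image is therefore dense. Being compact, it is all of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
(1) Let $f$ be a holomorphic map from $X$ to a Brody hyperbolic space. Then $f\circ G$ is constant on an open copy of $\C^N$ in $Z$, and hence on $Z$. Thus $f$ is homotopic to the constant map $f\circ G\circ G'$. If $X$ is compact, $f$ is constant by Lemma \ref{onto}.

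(2) The Oka manifold $Z$ is a holomorphic image of $\C^N$. By Lemma \ref{onto}, so is $X$. If $X$ is smooth, Theorem \ref{adgwx}(2) applies.

(3) The Zariski closure $Y$ of $G(Z)$ is irreducible, and $\id_X$ is homotopic to $G\circ G':X\to Y$. There is a dense entire curve in $\C^N$, hence in $Z$, and its image is Zariski dense in $Y$.

Let $\widetilde Y\to Y$ be a projective resolution which is an isomorphism over $Y_{\rm reg}$. The curve lifts to a Zariski dense entire curve in $\widetilde Y$. The set $Z'=G^{-1}(Y_{\rm reg})$ is the complement of a proper analytic subset of $Z$, so $\pi_1(Z')\to\pi_1(Z)\simeq\pi_1(X)$ is onto. This map factors through $\pi_1(\widetilde Y)$, so $\pi_1(X)$ is a quotient of $\pi_1(\widetilde Y)$. We conclude by a theorem of Cadorel, Deng and Yamanoi \cite[Theorem A and Lemma 2.4]{CDY}: if a quasi-projective manifold has a Zariski dense entire curve, every complex linear representation of its fundamental group has virtually nilpotent image.
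\end{proof}

\subsection{Specialness}

A non-zero period can force a holomorphic map to have maximal rank. This is used in \cite[\S6]{CW}, and for maps from $(\C^*)^n$ in \cite{WZ}. We apply it to $G$.

\begin{proposition}\label{dom}
Let $X$ be an $n$-dimensional complex manifold satisfying the $h$-principle. Assume that $X$ carries a closed, non-exact smooth form, each of whose components has bidegree $(n,q)$ or $(q,n)$ for some $q$. Then $X$ is dominable.
\end{proposition}

\begin{proof}
If $G$ had generic rank less than $n$, it would pull this form back to zero. This is impossible, as $G^*$ is injective on cohomology. So $G$ has rank $n$ on a dense open set, and in particular at a point of an open copy of $\C^N$ in $Z$. Restrict $G$ to a suitable affine $n$-plane of this copy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
By Lemma \ref{ko} it suffices to check the hypothesis of Proposition \ref{dom}.

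In case (1), the degeneration of the logarithmic Hodge spectral sequence \cite{D} shows that the natural map
\[
H^q(\overline X,\Omega^n_{\overline X}(\log D))\longrightarrow H^{n+q}(X,\C)
\]
is injective. It factors through $H^q(X,\Omega_X^n)$. The classes in its image are therefore represented by $\bar\partial$-closed $(n,q)$-forms, which are $d$-closed. In case (2), the holomorphic de Rham complex computes the cohomology of $X$, so there is a non-exact holomorphic $n$-form. In case (3), every form of degree $2n-1$ has the required bidegrees.
\end{proof}

\section{A quasi-projective counterexample}\label{CE}

We prove Theorem \ref{cex}. The Oka model of our example is $\P^1\times SL_2(\C)$, mapped onto a non-normal hypersurface. Any proper subvariety which has cohomology in degree $5$ must contain this hypersurface, and then has too much cohomology in degree $4$. Homology has integer coefficients in this section.

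\subsection{A surface containing a nodal curve}

\begin{lemma}\label{surf}
There are a smooth quasi-projective surface $B$, a curve $\Gamma\subset B$ isomorphic to a projective nodal cubic, and a non-constant regular function $t$ on $B$ vanishing on $\Gamma$, such that:
\begin{enumerate}
\item the normalisation $\nu:\P^1\to\Gamma$ is a homotopy equivalence from $\P^1$ to $B$;
\item there is a proper morphism $\beta:B\to\C^3$ with $\beta^{-1}(0)=\Gamma$ which is injective on $B\setminus\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset\P^2\times\C$ be the family of cubics with affine equation $b^2=a^3+a^2+t$, and let $\Sigma$ be its section at infinity. Then $E\setminus\Sigma\simeq\C^2$. Near $\Sigma$ put $w=a/b$ and $z=1/b$. The equation becomes $w^3=\epsilon z$, where $\epsilon=1-w^2-tz^2$. So $E$ is smooth, $(w,t)$ are local coordinates along $\Sigma=\{w=0\}$, and
\[
a=\epsilon/w^2,\qquad b=\epsilon/w^3,\qquad \epsilon|_\Sigma=1 .
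\]
Blow up the point $w=t=0$ of $\Sigma$, and remove the strict transform of $\Sigma$. Call the result $B$. It is the disjoint union of $\C^2$ and a closed curve $\Lambda\simeq\C$. Near $\Lambda$ we have coordinates $(w,\lambda)$ with $t=w\lambda$ and $\Lambda=\{w=0\}$. Let $\Gamma$ be the strict transform of the nodal fibre $t=0$. It lies in $B$ and meets $\Lambda$ once, transversally, at $\lambda=0$.

The surface $B$ is simply connected, as it contains $\C^2$ as a Zariski open set. By the Thom isomorphism, its reduced homology is $\Z$ in degree $2$, measured by the intersection number with $\Lambda$, and zero in the other degrees. Whitehead's theorem gives (1).

Put $\beta=(t,t^2a,t^3b)$. Near $\Lambda$ it equals $(w\lambda,\epsilon\lambda^2,\epsilon\lambda^3)$, so it is regular on $B$. It vanishes on $\Gamma$, is injective on $\{t\ne0\}$, and equals $(0,\lambda^2,\lambda^3)$ on $\Lambda$. To prove properness, take a sequence in $B$ on which $\beta$ is bounded. We may assume that it converges in $E$. If the limit is not on $\Sigma$, it converges in $B$. Otherwise $w\to0$, while $\lambda$ is bounded because $\epsilon\lambda^2$ is. A subsequence then converges to a point of $\Lambda$.
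\end{proof}

\subsection{The fivefold}

Put
\[
f(x)=x_1^2+x_2^3-2x_3^7,\qquad e=(1,1,1),\qquad P(\sigma,y)=\frac{f(e+\sigma y)}{\sigma}.
\]
Since $f(e)=0$, $P$ is a polynomial on $\C\times\C^3$, and
\[
P(0,y)=\ell(y):=2y_1+3y_2-14y_3 .
\]
The hypersurface $\{P=1\}$ is an affine modification of $\C^3$, of the kind used by Kaliman \cite{K} to construct exotic contractible varieties. Our example is
\[
X=\{(p,s,u,y)\in B\times\C\times\C\times\C^3:\ P(t(p)s,y)=1,\ \ y_1y_2-su=1\}.
\]
Let $q:X\to B$ be the projection, $H=X\cap\{s=0\}$ and $X^*=X\setminus H$. The substitution $v=sy$ gives
\begin{equation}\label{xstar}
X^*\simeq\{(p,v)\in B\times\C^3:\ P(t(p),v)\ne0\},\qquad s=P(t(p),v).
\end{equation}
Moreover
\[
H=B\times\{(u,y):\ \ell(y)=1,\ y_1y_2=1\}.
\]
Along $H$, the Jacobian of the two equations with respect to $(y_2,y_3)$ is $14y_1\ne0$, so $(p,s,u,y_1)$ are local coordinates. Thus $X$ is a connected quasi-projective manifold of dimension $5$, the map $q$ is a submersion, and $s$ is a reduced equation of the smooth divisor $H$.

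Over each point of $\{t=0\}$ the fibre of $q$ is
\[
Q=\{(s,u,y):\ \ell(y)=1,\ y_1y_2-su=1\}\simeq SL_2(\C).
\]
In particular $X$ contains $\Gamma\times Q$.

\begin{lemma}\label{heq}
The map $j=\nu\times\id:Z=\P^1\times Q\to X$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $U=\{f\neq0\}\subset\C^3$. The map $f:U\to\C^*$ is a fibre bundle whose fibre, the Milnor fibre, is simply connected. The link of $\{f=0\}$ in $S^5$ is a homology $3$-sphere, because $2,3,7$ are pairwise coprime (see \cite[\S\S6, 8, 9]{M}). As $f$ is weighted homogeneous, $U$ is homotopy equivalent to the complement of this link. By Alexander duality it has the homology of a circle. Hence $f:U\to\C^*$ induces isomorphisms on $\pi_1$ and on homology.

{\em $X$ is simply connected.}
Let $X_1$ be a fibre of $q$ over a point with $t=1$. By \eqref{xstar}, $X_1\setminus H$ is isomorphic to $U$, with $s$ corresponding to $f$. Its fundamental group is thus generated by a small loop around $H$, and so $X_1$ is simply connected. Let $B_0=\{t\ne0\}$. The change of variables $(s,u,y)\mapsto(ts,u/t,y)$ gives $q^{-1}(B_0)\simeq B_0\times X_1$. Now $q$ has a section $p\mapsto(p,0,0,y^0)$ over all of $B$, with $y^0$ constant. Loops in this section generate $\pi_1(q^{-1}(B_0))$, which surjects onto $\pi_1(X)$. They are trivial in $X$ because $B$ is simply connected.

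{\em The map $\psi=(q,s):X^*\to B\times\C^*$ is a homology isomorphism.}
Stratify $B$ by $B_0$, the smooth part of the curve $\{t=0\}$, and the singular points of that curve. Over the last two strata $\psi$ is $\id\times\ell$, by \eqref{xstar}, and this is a homotopy equivalence. Over $B_0$, the variable $x=e+tv$ turns $\psi$ into the map
\[
B_0\times U\to B_0\times\C^*,\qquad (p,x)\mapsto(p,f(x)/t(p)),
\]
which is a homology isomorphism. The source and the target of $\psi$ are both submersive over $B$. So $\psi$ identifies the normal bundles of the inverse images of each stratum. Adding the strata one at a time, we obtain the claim from the Thom isomorphism and the five lemma.

{\em Conclusion.}
Let $Z^*=j^{-1}(X^*)\simeq\P^1\times\{\ell\ne0\}$. On it $\psi\circ j=\nu\times\ell$ is a homotopy equivalence, so $Z^*\to X^*$ is a homology isomorphism. The map $j$ preserves the function $s$, and induces the homotopy equivalence $\nu\times\id$ between its zero divisors in $Z$ and in $X$. By the Thom isomorphism, $H_*(Z,Z^*)\to H_*(X,X^*)$ is bijective. Hence $j$ is a homology isomorphism between simply connected manifolds, and so a homotopy equivalence.
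\end{proof}

\begin{lemma}\label{sub}
Let $W\subsetneq X$ be a closed algebraic subset. Then $H^5(W,\Q)=0$ or $H^4(W,\Q)\ne0$.
\end{lemma}

\begin{proof}
The morphism $\pi=(\beta,s,u,y):X\to\C^8$ is proper. Its fibre over a point of $\{0\}\times Q$ is $\Gamma$, and its other fibres have at most one point. Consider the Leray spectral sequence
\[
E_2^{i,k}=H^i(\C^8,R^k(\pi|_W)_*\Q)\ \Longrightarrow\ H^{i+k}(W,\Q).
\]
Only $k=0,1,2$ occur. By Artin's vanishing theorem \cite[Theorem 3.1.13]{L}, a constructible sheaf on an affine variety has no cohomology in degrees above the dimension of its support. As $\dim W\le4$, we get $E_2^{5,0}=0$.

Suppose that $W$ does not contain $\Gamma\times Q$. Then the sheaves with $k=1,2$ are supported on a proper closed subset of $\{0\}\times Q$, which has dimension at most $2$. So $E_2^{4,1}=E_2^{3,2}=0$, and $H^5(W,\Q)=0$.

Suppose that $W$ contains $\Gamma\times Q$. Then these two sheaves are both the constant sheaf $\Q$ on $\{0\}\times Q$, and $Q$ has the homotopy type of $S^3$. Thus $E_2^{3,1}=\Q$. This term survives, since $E_2^{1,2}=E_2^{5,0}=0$. Hence $H^4(W,\Q)\ne0$.
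\end{proof}

\begin{lemma}\label{nonsp}
$X$ is not special.
\end{lemma}

\begin{proof}
The regular functions $\sigma=ts$ and $x=e+\sigma y$ on $X$ satisfy $f(x)=\sigma$. The map $x:X\to\C^3$ is dominant, by \eqref{xstar}. Hence so is
\[
\varphi=[A_1:A_2:A_3]=[x_1^2:x_2^3:-2x_3^7]:X\dashrightarrow\P^2 .
\]
Let $\Delta\subset\P^2$ be the union of the four lines $A_1A_2A_3(A_1+A_2+A_3)=0$, and put
\[
\omega=A_1\,dA_2\wedge dA_3+A_2\,dA_3\wedge dA_1+A_3\,dA_1\wedge dA_2 .
\]
The three expressions
\[
\eta_k=\frac{A_k\,\omega^{\otimes42}}{A_1^{21}A_2^{28}A_3^{36}(A_1+A_2+A_3)^{42}},\qquad k=1,2,3,
\]
are homogeneous of degree $0$. They are sections of $42(K_{\P^2}+\Delta)$.

Let $\overline X$ be a smooth projective compactification of $X$ with simple normal crossing boundary $D$. Since $\Delta$ has normal crossings, the tensors $\varphi^*\eta_k$ have at most logarithmic poles at the general point of every prime divisor of $\overline X$. We claim that they are regular on $X$. Substitution gives $\omega=-2x_1x_2^2x_3^6\,\theta$, where
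\[
\theta=21x_1\,dx_2\wedge dx_3+14x_2\,dx_3\wedge dx_1+6x_3\,dx_1\wedge dx_2 .
\]
Since $A_1+A_2+A_3=\sigma$, we get
\[
\varphi^*\eta_k=64\,A_k\,(\theta/\sigma)^{\otimes42}.
\]
From $dx_i=y_i\,d\sigma+\sigma\,dy_i$ we see that every $dx_i\wedge dx_j$ is divisible by $\sigma$. This proves the claim.

Let $L\subset\Omega^2_{\overline X}(\log D)$ be the saturated subsheaf of rank one which is generically spanned by $\theta$. It is a line bundle, and a subbundle outside codimension two. The $\varphi^*\eta_k$ are therefore sections of $L^{\otimes42}$. Their ratios define $\varphi$, so $\kappa(L)=2$, and $L$ is a Bogomolov sheaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}]
The manifold $\P^1\times SL_2(\C)$ is homogeneous, hence Oka. By Lemma \ref{heq}, $X$ satisfies the $h$-principle and has the homotopy type of $S^2\times S^3$. By Lemma \ref{sub}, no proper closed algebraic subset has this homotopy type. By Lemma \ref{nonsp}, $X$ is not special.
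\end{proof}

\section{A remaining question}

In the example of \S\ref{CE} the identity of $X$ can be deformed into the hypersurface $\Gamma\times Q$. This suggests the following correction of \cite[Question 6.3(2)]{CW}.

\begin{question}
Suppose that a quasi-projective manifold $X$ satisfies the $h$-principle, and that $\id_X$ is not homotopic to a map into a proper closed subvariety. Is $X$ special?
\end{question}

By Theorem \ref{cons}(3), such an $X$ has a Zariski dense entire curve. A positive answer would thus follow from Campana's conjecture \cite{C11} that quasi-projective manifolds with such a curve are special. We have an unconditional proof only under the hypothesis of Proposition \ref{dom}, which covers the cases of Theorem \ref{spec}.

\end{document}
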